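\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Ball}{Ball}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ray}{\mathcal{R}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tail}{\bar\Phi}

\title{A Tight Higher-Order Cheeger Inequality for Buffered Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal form of the higher-order Cheeger inequality for partitioning with buffers. An $\eps$-buffered $k$-partition divides the vertices of a graph into parts $P_1,\dots,P_k$ and buffers $B_1,\dots,B_k$, where $B_i$ weighs at most $\eps$ times as much as $P_i$. Edges from $P_i$ to $B_i$ do not count towards the expansion of $P_i$. Makarychev, Makarychev, Shan, and Vijayaraghavan proved that the best such partition has expansion $h_G^{k,\eps}\le c(\delta)\,\eps^{-1}\log k\cdot\lambda_{\lfloor(1+\delta)k\rfloor}$ for $\delta>0$, where $c(\delta)$ is unspecified. We show that for every $\delta\in[0,1]$,
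$$h_G^{k,\eps}\le \frac{C}{\eps}\Big(\log k+\min\Big\{k,\frac1\delta,\frac1\eps\Big\}\Big)\,\lambda_{\lfloor(1+\delta)k\rfloor},$$
where $C$ is an absolute constant. In particular, one may use $\lambda_k$ itself. The inequality holds for arbitrary vertex weights and edge costs, under their assumption that no vertex has more than an $\eps/(3k)$ fraction of the weight. Without this assumption, it holds with $1/\eps$ removed from the minimum. Both bounds are constructive, and both are tight up to an absolute constant for all $k$, $\delta$, and $\eps\le1/20$.

We also prove that every graph has $k$ disjointly supported functions with Rayleigh quotients $O(\lambda_k\log k)$. This strengthens the recent sharp higher-order Cheeger inequality of Li.
\end{abstract}

\section{Introduction}

Cheeger-type inequalities convert small Laplacian eigenvalues into sparse cuts. Let $G=(V,E)$ be a $d$-regular graph with $n$ vertices, and let $0=\lambda_1\le\dots\le\lambda_n$ be the spectrum of its normalized Laplacian. Write $c(S,T)$ for the number of edges between disjoint sets $S$ and $T$. The expansion of $S$ is $\phi_G(S)=c(S,V\setminus S)/(d|S|)$, and $h_G^k$ is the minimum of $\max_i\phi_G(P_i)$ over partitions of $V$ into $k$ nonempty parts. The classical inequality \cite{AM85,Alo86} says that $\lambda_2/2\le h_G^2\le\sqrt{2\lambda_2}$. For more parts, Lee, Oveis Gharan, and Trevisan \cite{LOT14} showed that
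$$h_G^k\le O_\delta\Big(\sqrt{\lambda_{\lfloor(1+\delta)k\rfloor}\log k}\Big)\qquad\text{for }\delta>0.$$
Louis, Raghavendra, Tetali, and Vempala \cite{LRTV12} proved a similar bound with $\lambda_{O(k)}$.

This bound differs from the lower bound $h^k_G\ge\lambda_k/2$ in two ways besides the logarithm. It has a square root, and its eigenvalue index exceeds $k$. The two losses have so far been removed separately. Makarychev, Makarychev, Shan, and Vijayaraghavan \cite{MMSV23} removed the square root by giving each part a small buffer, but their logarithmic bound needs the larger index. Li \cite{Li26} recently found $k$ disjoint sets of expansion $O(\sqrt{\lambda_k\log k})$. His bound keeps the square root, and his sets need not cover $V$.

We remove both losses at once, for partitions of the whole vertex set. We also determine the exact price of lowering the index to $k$.

\subsection{A tight inequality for buffered partitions}

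We use the definitions of \cite{MMSV23}. An \emph{$\eps$-buffered $k$-partition} consists of pairwise disjoint sets $P_1,\dots,P_k,B_1,\dots,B_k$ with union $V$, such that $P_i\ne\varnothing$ and $|B_i|\le\eps|P_i|$ for every $i$. Its cost is
$$\max_{i}\ \phi_G(P_i\parallel B_i),\qquad\text{where}\quad \phi_G(P\parallel B)=\frac{c\big(P,V\setminus(P\cup B)\big)}{d|P|}.$$
The least possible cost is denoted by $h_G^{k,\eps}$. The main theorem of \cite{MMSV23} is that
\begin{equation}\label{eq:old}
h_G^{k,\eps}\le\frac{c(\delta)\log k}{\eps}\,\lambda_{\lfloor(1+\delta)k\rfloor}\qquad\text{for }\delta\in(0,1).
\end{equation}
The function $c(\delta)$ is not made explicit. The last step of the proof alone contributes a factor of order $1/\delta^2$ to it. For the index $k$, the result is $h_G^{k,\eps}\le c_k\lambda_k/\eps$ with an unspecified $c_k$.

Throughout the paper, $k\ge2$, $\eps\in(0,1)$, $\delta\in[0,1]$, and
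$$\ell=\lfloor(1+\delta)k\rfloor\le n.$$
We read $1/0$ as $\infty$. Logarithms are natural. The letter $C$ and the symbols $O(\cdot)$ and $\Omega(\cdot)$ stand for absolute constants.

\begin{theorem}\label{thm:regular}
Every regular graph satisfies
\begin{equation}\label{eq:main1}
h_G^{k,\eps}\le\frac C\eps\Big(\log k+\min\Big\{k,\frac1\delta\Big\}\Big)\lambda_\ell .
\end{equation}
If $n\ge3k/\eps$, then
\begin{equation}\label{eq:main2}
h_G^{k,\eps}\le\frac C\eps\Big(\log k+\min\Big\{k,\frac1\delta,\frac1\eps\Big\}\Big)\lambda_\ell .
\end{equation}
Partitions that meet these bounds can be found in randomized polynomial time.\footnote{We count arithmetic operations on real numbers, and treat eigenvector computations and Gaussian sampling as exact. We have not tried to optimize the constants or the degree of the polynomial.}
\end{theorem}

So the dependence on $\delta$ is additive, and \eqref{eq:old} holds with an absolute constant for all $\delta\ge1/\log k$. Taking $\delta=0$ gives the following.

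\begin{corollary}\label{cor:exact}
If $n\ge3k/\eps$, then $h_G^{k,\eps}\le C\big(\eps^{-1}\log k+\eps^{-2}\big)\lambda_k$.
\end{corollary}

\paragraph{Approximation results.}
Since $\lambda_k\le2h_G^k$, the partition in Corollary~\ref{cor:exact} costs $O(\eps^{-1}\log k+\eps^{-2})$ times as much as the best unbuffered partition with the \emph{same} number of parts. The logarithmic guarantee in \cite{MMSV23} is relative to the best partition into $\lfloor(1+\delta)k\rfloor$ parts.

\subsection{Graphs with vertex weights and edge costs}

Now let $G$ have vertex weights $w_u>0$ and edge costs $c_{uv}>0$, which need not be related. Let $c(S,T)$ be the total cost of the edges between $S$ and $T$. In the definitions above, replace $d|P|$ by the weight $w(P)$, and require $w(B_i)\le\eps w(P_i)$. For $f:V\to\bbR$, define the energy, norm, and Rayleigh quotient by
$$\En(f)=\sum_{\{u,v\}\in E}c_{uv}(f(u)-f(v))^2,\qquad \|f\|^2=\sum_{u\in V}w_uf(u)^2,\qquad \Ray(f)=\frac{\En(f)}{\|f\|^2}.$$
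The numbers $\lambda_i$ are the eigenvalues of the form $\En$ with respect to $\|\cdot\|$. A $d$-regular graph is the case $w_u=d$, $c_{uv}=1$. We call $G$ \emph{light} if $\max_uw_u\le\eps w(V)/(3k)$. This is the hypothesis under which \cite[Theorem 1.3]{MMSV23} extends \eqref{eq:old} to weighted graphs. The next theorem contains Theorem~\ref{thm:regular}.

\begin{theorem}\label{thm:main}
Inequality \eqref{eq:main1} holds for every graph with vertex weights and edge costs. Inequality \eqref{eq:main2} holds for every light graph. In both cases a randomized polynomial-time algorithm finds the partition.
\end{theorem}

\subsection{Disjointly supported functions}

Theorem~\ref{thm:main} rests on the following structural result. It says that the factor $\log k$ has to be paid only for functions of which there is a surplus.

\begin{theorem}\label{thm:functions}
For every graph with vertex weights and edge costs and every $2\le\ell\le n$, one can find in randomized polynomial time an integer $r\in\{0,\dots,\ell\}$ and $\ell+r$ nonzero, nonnegative functions with disjoint supports, such that
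\begin{enumerate}
\item $\ell-r$ of them, the \emph{cheap} functions, have $\Ray(f)\le C\lambda_\ell$;
\item the other $2r$, the \emph{expensive} functions, have $\Ray(f)\le C\lambda_\ell\log(2r)$.
\end{enumerate}
In particular, there are $k$ disjointly supported functions with Rayleigh quotients $O(\lambda_k\log k)$.
\end{theorem}

The problem of comparing $\lambda_k$ with the Rayleigh quotients of $k$ disjointly supported functions goes back to Miclo \cite{Mic08}. The factor obtained in \cite{LOT14} is $O(k^6)$. According to \cite{Li26}, an earlier paper of Li gives such functions as part of a weaker, polylogarithmic Cheeger inequality.

\subsection{Consequences for partitioning without buffers}

Suppose that $w_u\ge\sum_vc_{uv}$ for all $u$, as in the usual normalization. The sweep cut of a nonnegative function $f$ has expansion at most $\sqrt{2\Ray(f)}$. Hence Theorem~\ref{thm:functions} implies the main theorem of \cite{Li26}.

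For partitions that cover $V$, we get more. Merging each $B_i$ into $P_i$ adds at most $w(B_i)$ to the boundary cost, so $h_G^k\le h_G^{k,\eps}+\eps$. Also, $h_G^k\le1$. Optimizing $\eps$ in \eqref{eq:main1} therefore gives the next bound.

\begin{corollary}
If $w_u\ge\sum_vc_{uv}$ for all $u$, then $h_G^k\le C\sqrt{(\log k+\min\{k,1/\delta\})\lambda_\ell}$. In particular, $h_G^k=O(\sqrt{k\lambda_k})$.
\end{corollary}

By comparison, adding the uncovered vertices to the heaviest of Li's sets gives $O(k\sqrt{\lambda_k\log k})$. The factor $\sqrt k$ is necessary. A star with $k$ leaves, unit costs, and all weights equal to $k$ has $\lambda_k=1/k$ and $h_G^k\ge1/4$. Examples of this kind appear in \cite{LRTV12}.

\subsection{Lower bounds}

No term in Theorem~\ref{thm:main} can be improved.

\begin{theorem}\label{thm:lower}
For all $k\ge2$, $\delta\in[0,1]$, and $\eps\in(0,1/20]$, there is a connected graph with vertex weights and edge costs for which the two sides of \eqref{eq:main1} agree up to an absolute constant factor. There is also a connected light graph, with all vertex weights equal, for which the same is true of \eqref{eq:main2}.
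\end{theorem}

\subsection{Overview and organization}

To prove Theorem~\ref{thm:functions}, we grow a family of clusters while keeping their quality at one fixed level $\Lambda=O(\lambda_\ell)$. A new cluster may overlap old ones, and we must separate them without making any old cluster worse. Section~\ref{sec:warm} shows how to do this for ordinary cuts. To get a bound linear in $\lambda_\ell$, we replace sets by $[0,1]$-valued functions, which we call \emph{soft sets}. We charge a soft set for its energy and for the weight of its fractional vertices. In Section~\ref{sec:soft}, we show that soft sets can be uncrossed, and that each cluster either splits in two or satisfies a Poincar\'e inequality.

If there are too few clusters, some subspace of low-energy functions has little mass on those that do not split. We apply a dichotomy to this subspace. If its spectral embedding is concentrated near many well-separated points, we get new clusters with no logarithmic loss, and the family grows. Otherwise, Gaussian rounding loses a logarithm but yields twice as many functions as we need, and we stop. This algorithm is in Section~\ref{sec:partial}.

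In Section~\ref{sec:complete}, we use $k-1$ of the functions to define parts and put the rest of the graph into the last part. The unused expensive functions make this part heavy enough to pay for its boundary with the used ones. This is why $\log k$ and $1/\delta$ add rather than multiply. Sections~\ref{sec:spectral} and~\ref{sec:dichotomy} prove the dichotomy. Appendix~\ref{app:lower} proves Theorem~\ref{thm:lower}, and Appendix~\ref{app:gauss} collects Gaussian estimates.

\paragraph{Other related work.}
Several ingredients have close precedents. Li \cite{Li26} also works at a fixed threshold $\tau$, with the objective $\cut(S)-\tau w(S)$, and extracts one or two sets from each cluster according to its local spectral gap. He builds on a local-to-global lemma of Lau, who proved the bound $O(\sqrt{\lambda_k}\log^{3/2}k)$ by repeatedly improving a family of cuts. (We rely on the account of Lau's manuscript in \cite{Li26}.) Our Lemma~\ref{lem:split} is a quadratic analogue of that step. Uncrossing was used for min-max partitioning by Svitkina and Tardos \cite{ST04} and by Bansal et al.\ \cite{BFK14}. Our cost for soft sets is a discrete relative of the functional of Alt and Caffarelli \cite{AC81}. Section~\ref{sec:spectral} follows \cite{LOT14}. The rounding in Section~\ref{sec:dichotomy} is a smooth version of the orthogonal separators of \cite{CMM06,BFK14,MMSV23}. Collecting the leftover vertices in one part, behind a second layer of buffers, comes from \cite{MMSV23}.

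\section{Warm up: Adding a Set without Buffers}\label{sec:warm}

This section is not needed later, but it shows the uncrossing step in its simplest form. Write $\cut(S)=c(S,V\setminus S)$.

\begin{proposition}
Let $\tau>0$, and let $S_1,\dots,S_m$ be disjoint sets of expansion less than $\tau$, with union $K$. If some set $T$ satisfies $\cut(T)+2\tau w(T\cap K)<\tau w(T)$, then there are $m+1$ disjoint nonempty sets of expansion less than $\tau$.
\end{proposition}

\begin{proof}
Start with $T'=T$ and consider $j=1,\dots,m$ in turn. If $\cut(S_j\setminus T')+\tau w(S_j\cap T')\le\cut(S_j)$, replace $S_j$ by $S_j\setminus T'$. The quantity $\cut(S_j)-\tau w(S_j)$ stays negative. Otherwise, replace $T'$ by $T'\setminus S_j$. Since
$$\cut(S_j\setminus T')+\cut(T'\setminus S_j)\le\cut(S_j)+\cut(T'),$$
this increases $\cut(T')$ by at most $\tau w(S_j\cap T')$. At the end all the sets are disjoint, and
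$$\cut(T')\le\cut(T)+\tau w(T\cap K)<\tau w(T\setminus K)\le\tau w(T').\qedhere$$
\end{proof}

\section{Soft Sets}\label{sec:soft}

For $S\subseteq V$, let $\|f\|_S^2=\sum_{u\in S}w_uf(u)^2$. Let $\En_S(f)$ be the energy of $f$ on the edges with \emph{at least one} endpoint in $S$. Thus $\En_S(f)=\En(f)$ if $\supp f\subseteq S$, and $\sum_j\En_{S_j}(f)\le2\En(f)$ for disjoint sets $S_j$. Put $a_+=\max\{a,0\}$ and $\clip(a)=\min\{a_+,1\}$. When a pair $(u,v)$ is fixed, we write $\nabla f=f(u)-f(v)$. We use three standard facts.
\begin{itemize}
\item[(E1)] $\sqrt{\En_S}$ is a seminorm, and $\En_S(\varphi\circ f)\le\En_S(f)$ if $\varphi$ is $1$-Lipschitz.
\item[(E2)] If $\varphi_s$ are nondecreasing and $f-\sum_s\varphi_s\circ f$ is constant, then $\sum_s\En_S(\varphi_s\circ f)\le\En_S(f)$.
\item[(E3)] $\En(\min\{f,g\})+\En(\max\{f,g\})\le\En(f)+\En(g)$.
\end{itemize}
For (E2), note that on each edge the differences $\nabla(\varphi_s\circ f)$ have a common sign. In (E3), an edge contributes equally to both sides unless $f-g$ changes sign on it. In that case it contributes $2c_{uv}|f(u)-g(u)|\,|f(v)-g(v)|$ more to the right side.

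\begin{definition}
A \emph{soft set} is a function $x:V\to[0,1]$. Its \emph{core} is $K(x)=\{x=1\}$, and its \emph{fringe} is $\Fr(x)=\{0<x<1\}$.
\end{definition}

We obtain soft sets by interpolating between two thresholds.

\begin{lemma}\label{lem:threshold}
Let $f\ge0$ and $\eta>0$. For $t>0$, let $y_t=\clip\big((f-t)/(\eta t)\big)$. Then for every $S\subseteq V$,
\begin{gather*}
\int_0^\infty w(S\cap\supp y_t)\,2t\,dt=\|f\|_S^2,\qquad \int_0^\infty w(S\cap K(y_t))\,2t\,dt=\frac{\|f\|_S^2}{(1+\eta)^2},\\
\int_0^\infty\En_S(y_t)\,2t\,dt\le\frac2\eta\,\En_S(f).
\end{gather*}
\end{lemma}

\begin{proof}
The identities hold because $\supp y_t=\{f>t\}$ and $K(y_t)=\{f\ge(1+\eta)t\}$. Consider an edge on whose endpoints $f$ has values $a\ge b$. By Cauchy--Schwarz,
$$(\nabla y_t)^2\le(a-b)\int_b^a\frac{\mathbf 1\{t<s<(1+\eta)t\}}{\eta^2t^2}\,ds.$$
The integral of the right side against $2t\,dt$ is $2\eta^{-2}\log(1+\eta)(a-b)^2\le(2/\eta)(a-b)^2$.
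\end{proof}

Between consecutive points of the form $f(u)$ or $f(u)/(1+\eta)$, the core and support of $y_t$ are constant, and $\En_S(y_t)$ is a quadratic polynomial in $1/t$. So if a strict linear inequality among these quantities holds for some $t$, we can find such a $t$ in polynomial time.

\begin{corollary}\label{cor:threshold}
Let $f\ge0$, $\alpha>0$, and $S,T\subseteq V$. Suppose that $\|f\|_S>0$ and $\En_T(f)\le\alpha\|f\|_S^2$. Then we can find a soft set $y$ with $\supp y\subseteq\supp f$ and
$$\En_T(y)+\alpha\,w(S\cap\supp y)<16\alpha\,w(S\cap K(y)).$$
\end{corollary}

\begin{proof}
Take $\eta=1$. The left side integrates to at most $3\alpha\|f\|_S^2$, and the right side to $4\alpha\|f\|_S^2$.
\end{proof}

For the rest of the section, fix $\Lambda>0$ and put
$$J(x)=\En(x)+\Lambda w(\Fr(x)),\qquad \Psi(x)=J(x)-\Lambda w(K(x)).$$

\begin{definition}
A soft set $x$ is \emph{good} if $\Psi(x)<0$. A \emph{packing} is a family of good soft sets $x_1,\dots,x_m$ such that $x_i+x_j\le1$ pointwise for all $i\ne j$.
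\end{definition}

Let $U(x)=\{x>1/2\}$ and $\hat x=(2x-1)_+$. The function $\hat x$ has support $U(x)$ and equals $1$ on $K(x)$. In a packing, the sets $U(x_j)$ are disjoint. A good soft set has a nonempty core and satisfies
\begin{equation}\label{eq:hat}
\En(\hat x)\le4\Lambda w(K(x)),\qquad w(K(x))\le\|\hat x\|^2\le2w(K(x)).
\end{equation}

\begin{lemma}[Insertion]\label{lem:insert}
Let $x_1,\dots,x_m$ be a packing, and let $K$ be the union of its cores. Suppose that $f\ge0$ satisfies
\begin{equation}\label{eq:insert}
\frac{64}{\Lambda}\En(f)+6\|f\|_K^2<\|f\|^2 .
\end{equation}
Then we can find in polynomial time a packing $x_1',\dots,x_m',y'$ with $x_j'\le x_j$ for all $j$ and $\supp y'\subseteq\supp f$.
\end{lemma}

\begin{proof}
We first find a soft set $y$ with $\supp y\subseteq\supp f$ and
\begin{equation}\label{eq:y}
2J(y)+3\Lambda w(K\cap\supp y)-\Lambda w(\supp y)<0.
\end{equation}
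Apply Lemma~\ref{lem:threshold} with $\eta=1/8$. The weight of $\Fr(y_t)$ integrates to $\frac{17}{81}\|f\|^2\le\frac14\|f\|^2$. So the left side of \eqref{eq:y}, with $y=y_t$, integrates to at most $32\En(f)+3\Lambda\|f\|_K^2-\frac\Lambda2\|f\|^2$. This is negative by \eqref{eq:insert}, so some $y_t$ satisfies \eqref{eq:y}.

Start with $y'=y$ and consider $j=1,\dots,m$ in turn. Let
$$\tilde x=\min\{x_j,1-y'\},\qquad\tilde y=\min\{y',1-x_j\},\qquad a_j=w(K(x_j)\cap\supp y').$$
The cost $J$ is invariant under $x\mapsto1-x$. It also satisfies (E3), because taking the minimum and maximum only permutes the two values at each vertex. Since $1-\tilde y=\max\{x_j,1-y'\}$, we get
\begin{equation}\label{eq:uncross}
J(\tilde x)+J(\tilde y)\le J(x_j)+J(y').
\end{equation}
If $J(\tilde x)+\Lambda a_j\le J(x_j)$, set $x_j'=\tilde x$. As $K(\tilde x)=K(x_j)\setminus\supp y'$, we have $\Psi(x_j')\le\Psi(x_j)<0$. Otherwise, set $x_j'=x_j$ and replace $y'$ by $\tilde y$. By \eqref{eq:uncross}, this increases $J(y')$ by at most $\Lambda a_j$. It removes only vertices of $K(x_j)$ from $\supp y'$. In both cases $x_j'+y'\le1$ afterwards, and this persists because $y'$ only decreases.

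It remains to check that the final $y'$ is good. Let $a=w(K\cap\supp y)\ge\sum_ja_j$. Then $J(y')\le J(y)+\Lambda a$ and $w(\supp y')\ge w(\supp y)-a$. Hence
\begin{align*}
\Psi(y')&=J(y')+\Lambda w(\Fr(y'))-\Lambda w(\supp y')\\
&\le2J(y')-\Lambda w(\supp y')\le2J(y)+3\Lambda a-\Lambda w(\supp y)<0.\qedhere
\end{align*}
\end{proof}

\begin{definition}
A good soft set $x$ is \emph{rigid} if $\Lambda\|h\|_{K(x)}^2\le\En_{U(x)}(h)$ for every $h:V\to\bbR$ with $\sum_{u\in K(x)}w_uh(u)=0$. A \emph{splitting} of $x$ is a pair of nonzero, nonnegative functions with disjoint supports contained in $U(x)$, each with Rayleigh quotient at most $1024\Lambda$.
\end{definition}

\begin{lemma}[Splitting]\label{lem:split}
Given a good soft set $x$, we can find in polynomial time a good soft set $x^*\le x$ and either certify that $x^*$ is rigid or find a splitting of $x^*$.
\end{lemma}

\begin{proof}
Write $K=K(x)$ and $U=U(x)$. Rigidity says that a quadratic form is positive semidefinite on a hyperplane, so we can test it. If $x$ is rigid, we are done. Otherwise, we have a function $h$ with mean zero on $K$ and $\En_U(h)<\Lambda\|h\|_K^2$.

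Let $\nu$ be a weighted median of $h$ on $K$. We have $\|h-\nu\|_K\ge\|h\|_K$. So by (E2), one of $f=(h-\nu)_+$ and $f=(\nu-h)_+$ satisfies $\En_U(f)<\Lambda\|f\|_K^2$. Corollary~\ref{cor:threshold} gives a soft set $y$ for which $a=w(K\cap\supp y)$ and $b=w(K\cap K(y))$ satisfy
\begin{equation}\label{eq:ab}
\En_U(y)+\Lambda a<16\Lambda b,\qquad 0<b\le a\le w(K)/2.
\end{equation}

Let $z=1-y/2$ and $x'=\min\{x,z\}$. Then $\supp x'=\supp x$ and $K(x')=K\setminus\supp y$, so
$$\Psi(x')-\Psi(x)=\En(x')-\En(x)+2\Lambda a.$$
If $x'$ is good, we replace $x$ by $x'$ and start again. The core loses a vertex each time, so this happens at most $n$ times. Assume now that $x'$ is not good. Then $\En(x)-\En(x')<2\Lambda a$, and we construct a splitting of $x$.

Let $g=x-x'=(x-z)_+$. Its support lies in $U$, since $z\ge1/2$. We have $x'=z-(z-x)_+$, and $\nabla(z-x)_+\cdot\nabla(x-z)_+\le0$ on every edge. Thus $\nabla x'\,\nabla g\ge\nabla z\,\nabla g$, and
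$$(\nabla x)^2-(\nabla x')^2=(\nabla g)^2+2\nabla x'\,\nabla g\ge(\nabla g)^2-\nabla y\,\nabla g\ge\tfrac12(\nabla g)^2-\tfrac12(\nabla y)^2.$$
Sum this over the edges that meet $U$. On the other edges, $x=x'$ and $g=0$. By \eqref{eq:ab},
$$\En(g)\le2\big(\En(x)-\En(x')\big)+\En_U(y)\le4\Lambda a+\En_U(y)\le64\Lambda b.$$

Define $f_1=(4g-1)_+$ and $f_2=(\hat x-2y)_+$. Both are supported in $U$. Since $g\le y/2$, we have $y>1/2$ on $\supp f_1$, whereas $y<1/2$ on $\supp f_2$. So the supports are disjoint. The function $f_1$ equals $1$ on $K\cap K(y)$, so $\Ray(f_1)\le16\En(g)/b\le1024\Lambda$. The function $f_2$ equals $1$ on $K\setminus\supp y$, which has weight at least $w(K)/2$. By \eqref{eq:hat} and \eqref{eq:ab},
$$\En(f_2)=\En_U(f_2)\le2\En(\hat x)+8\En_U(y)\le72\Lambda w(K).$$
Hence $\Ray(f_2)\le144\Lambda$.
\end{proof}

\section{Partial Partitioning}\label{sec:partial}

We now prove Theorem~\ref{thm:functions}. New functions come from the following dichotomy, whose proof is in Section~\ref{sec:dichotomy}. Fix $\beta=10^{-5}$.

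\begin{theorem}\label{thm:dichotomy}
There is an absolute constant $C_0$ with the following property. Let $r\ge1$ and $\lambda>0$. Let $h_1,\dots,h_r$ be orthonormal functions with $\En(h_i)\le\lambda$, and let $\rho=(\sum_ih_i^2)^{1/2}$. In expected polynomial time, we can find disjointly supported functions $f_a$ with $0\le f_a\le\rho$ such that one of the following holds.
\begin{enumerate}
\item[(a)] There are at least $2r/3$ functions, each has $\|f_a\|^2\ge\beta$, and $\sum_a\En(f_a)\le C_0\lambda r$.
\item[(b)] Each function has $\|f_a\|^2\le2\beta$, while $\sum_a\|f_a\|^2\ge r/2000$ and $\sum_a\En(f_a)\le C_0\lambda r\log(2r)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
If $\lambda_\ell=0$, take $r=0$ and the indicators of $\ell$ connected components. Otherwise, set
$$\lambda=\lambda_\ell,\qquad A=6(64C_0+18)/\beta\ge10^7,\qquad\Lambda=A\lambda.$$
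The algorithm maintains a packing for this value of $\Lambda$. It starts with the empty packing and repeats the steps below. Each round either ends the algorithm or enlarges the packing.

\medskip\noindent\textbf{Step 1: Splitting.}
Replace each member $x$ of the packing by the soft set $x^*\le x$ from Lemma~\ref{lem:split}. The result is still a packing. Let $x_1,\dots,x_p$ be the members certified to be rigid, and let $s$ be the number of other members. The functions $\hat x_1,\dots,\hat x_p$ and the $s$ splittings give $p+2s$ disjointly supported functions with Rayleigh quotients at most $1024\Lambda$. If $p+2s\ge\ell$, output $\ell$ of them, with $r=0$. In particular, the algorithm stops once the packing has $\ell$ members, so there are at most $\ell+1$ rounds.

\medskip\noindent\textbf{Step 2: The remaining subspace.}
Now $r=\ell-p$ satisfies $r>2s$. Write $K_j=K(x_j)$ and $U_j=U(x_j)$. In the span of the first $\ell$ eigenfunctions, choose orthonormal $h_1,\dots,h_r$ with mean zero on each of $K_1,\dots,K_p$. Then $\En(h_i)\le\lambda$. Let $\rho=(\sum_ih_i^2)^{1/2}$ and
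$$e_j=\frac{\lambda r}{\ell}+\sum_{i=1}^r\En_{U_j}(h_i)>0\qquad(j=1,\dots,p).$$
The triangle inequality in $\bbR^r$, rigidity, and the disjointness of the sets $U_j$ give, respectively,
\begin{equation}\label{eq:ej}
\En_{U_j}(\rho)\le e_j,\qquad\|\rho\|_{K_j}^2\le\frac{e_j}{\Lambda},\qquad\sum_{j=1}^pe_j\le3\lambda r.
\end{equation}
Apply Theorem~\ref{thm:dichotomy}. Go to Step 3 in case (a), and to Step 4 in case (b).

\medskip\noindent\textbf{Step 3: Enlarging the packing.}
Keep only $x_1,\dots,x_p$, and let $K=\bigcup_jK_j$. By \eqref{eq:ej}, $\sum_a\|f_a\|_K^2\le\|\rho\|_K^2\le3r/A$. Therefore
$$\sum_a\Big(\frac{64}\Lambda\En(f_a)+6\|f_a\|_K^2\Big)\le\frac{(64C_0+18)r}{A}=\frac{\beta r}6.$$
A function that violates \eqref{eq:insert} contributes at least $\beta$ to this sum. So at least $2r/3-r/6=r/2$ of the functions satisfy \eqref{eq:insert}. Insert them one at a time using Lemma~\ref{lem:insert}. Condition \eqref{eq:insert} stays valid for those not yet inserted, because old cores only shrink and new cores avoid their supports. We removed $s$ members and added at least $r/2>s$. Return to Step 1.

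\medskip\noindent\textbf{Step 4: Finishing with a surplus.}
Define $t_j>0$ by $t_j^2w(K_j)=4e_j/\Lambda$, and let
$$g=\sum_{j=1}^pt_j\hat x_j,\qquad g_j=(t_j\hat x_j-\rho)_+,\qquad f_a'=(f_a-g)_+.$$
The support of $g_j$ lies in $U_j\cap\{g>\rho\}$, and that of $f_a'$ lies in $\supp f_a\cap\{g<\rho\}$. So all these supports are disjoint.

The $p=\ell-r$ functions $g_j$ are the cheap ones. Indeed, $\En(t_j\hat x_j)\le16e_j$ by \eqref{eq:hat}, and so \eqref{eq:ej} gives
$$\sqrt{\En(g_j)}\le\sqrt{\En(t_j\hat x_j)}+\sqrt{\En_{U_j}(\rho)}\le5\sqrt{e_j},\qquad \|g_j\|\ge t_j\sqrt{w(K_j)}-\|\rho\|_{K_j}\ge\sqrt{e_j/\Lambda}.$$
Thus $\Ray(g_j)\le25\Lambda$.

We choose the expensive functions among the $f_a'$. Each edge meets at most two sets $U_j$. By \eqref{eq:hat} and \eqref{eq:ej},
$$\En(g)\le2\sum_j16e_j\le96\lambda r,\qquad\|g\|^2\le\sum_j\frac{8e_j}\Lambda\le\frac{24r}A\le\frac r{8000}.$$
Since $\|\sum_af_a'\|\ge\|\sum_af_a\|-\|g\|$, we get $\sum_a\|f_a'\|^2\ge r/8000$. Also,
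$$\sum_a\En(f_a')\le\sum_a\big(2\En(f_a)+2\En_{\supp f_a}(g)\big)\le2\sum_a\En(f_a)+4\En(g)\le C_1\lambda r\log(2r)$$
for an absolute constant $C_1$. Discard the zero functions and those with $\Ray(f_a')>16000\,C_1\lambda\log(2r)$. Their squared norms sum to at most $r/16000$. The squared norms of the rest therefore sum to at least $r/16000$, and each is at most $2\beta$. So at least $r/(32000\beta)\ge2r$ functions remain. Output $2r$ of them together with $g_1,\dots,g_p$.
\end{proof}

\section{From Disjoint Functions to Partitioning}\label{sec:complete}

We first round one soft set to a set with two layers of buffers.

\begin{lemma}\label{lem:slab}
For every soft set $y$, we can find sets $K(y)\subseteq P\subseteq Q\subseteq R\subseteq\supp y$ with
$$w(R\setminus P)\le\frac\eps{20}\,w(\Fr(y)),\qquad \max\big\{c(P,V\setminus Q),\,c(Q,V\setminus R)\big\}\le\frac{328}\eps\,\En(y).$$
\end{lemma}

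\begin{proof}
Let $N=\lceil40/\eps\rceil\le41/\eps$. For $s=0,\dots,N-1$, let $y^{(s)}$ be the truncation of $y$ to the interval $[s/N,(s+1)/N]$, and let
$$P_s=\{Ny\ge s+1\},\qquad Q_s=\{Ny>s+\tfrac12\},\qquad R_s=\{Ny>s\}.$$
The sets $R_s\setminus P_s$ are disjoint subsets of $\Fr(y)$, and $\sum_s\En(y^{(s)})\le\En(y)$ by (E2). Fewer than half of the indices have $w(R_s\setminus P_s)>2w(\Fr(y))/N$, and fewer than half have $\En(y^{(s)})>2\En(y)/N$. Take an index with neither property. On every edge of the two cuts, $|\nabla y^{(s)}|\ge1/(2N)$. So each cut costs at most $4N^2\En(y^{(s)})\le8N\En(y)$. The three sets are superlevel sets of $y$, so we can find them by enumeration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda_\ell=0$, group the connected components into $k$ parts. So let $\lambda=\lambda_\ell>0$, and take the functions from Theorem~\ref{thm:functions}. Note that $2r\le4k$. Corollary~\ref{cor:threshold}, with $S=T=V$, turns the functions into soft sets $x_i$ with disjoint supports. Writing $m_i=w(K(x_i))>0$, we have
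\begin{equation}\label{eq:xi}
w(\supp x_i)\le16m_i,\qquad \En(x_i)\le\begin{cases}O(\lambda)\,m_i&\text{if $i$ is cheap},\\ O(\lambda\log k)\,m_i&\text{if $i$ is expensive}.\end{cases}
\end{equation}

\medskip\noindent\textbf{Step 1: Choosing the parts.}
Set aside the $r$ expensive indices with the largest $m_i$. Among the remaining $\ell$ indices, let $I$ consist of the $k-1$ with the smallest $m_i$. Define
$$Z=\{u:x_i(u)\le1/2\text{ for all }i\in I\},\qquad D=w(V)/w(Z).$$
The set $Z$ contains $K(x_i)$ for every $i\notin I$. Comparing with the $r$ indices that were set aside, and then with the other $\ell-k+1$ unused indices, we get
\begin{equation}\label{eq:Z}
\sum_{i\in I\text{ expensive}}m_i\le w(Z),\qquad\sum_{i\in I}m_i\le\frac{k-1}{\ell-k+1}\,w(Z).
\end{equation}
Now $w(V)\le w(Z)+16\sum_{i\in I}m_i$ and $\ell-k+1\ge\max\{1,\delta k\}$. Hence $D\le17\min\{k,1/\delta\}$.

Steps 2 and 3 construct a partition of cost $O\big((\log k+D)\lambda/\eps\big)$. This proves \eqref{eq:main1}. It also proves \eqref{eq:main2} when $D\le3/\eps$. Step 4 treats light graphs with $D>3/\eps$.

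\medskip\noindent\textbf{Step 2: Making the fringes small.}
The buffer of the last part will be taken from the fringes, which may be much heavier than $Z$. We therefore let $Z$ grow into the cheap soft sets. For $j\ge0$, put $\theta_j=1-2^{-j-1}$. Let $Z_j$ be the set of vertices $u$ such that $x_i(u)\le\theta_j$ for all cheap $i\in I$, and $x_i(u)\le1/2$ for all expensive $i\in I$. Thus $Z_0=Z$. Fix the first $j$ with $w(Z_{j+1})\le4w(Z_j)$. Then $w(Z_j)\ge4^jw(Z)$, and so
\begin{equation}\label{eq:j}
4^j\le D,\qquad4^jw(V)\le D\,w(Z_j).
\end{equation}
For $i\in I$, define
$$y_i=\clip\Big(\frac{x_i-\theta_j}{\theta_{j+1}-\theta_j}\Big)\ \text{ if $i$ is cheap},\qquad y_i=(2x_i-1)_+\ \text{ if $i$ is expensive}.$$
In both cases $K(y_i)\supseteq K(x_i)$ and $\supp y_i\subseteq\supp x_i$. For cheap $i$, we have $\Fr(y_i)\subseteq Z_{j+1}$ and $\En(y_i)\le O(4^j\lambda)m_i$. For expensive $i$, we have $\En(y_i)\le O(\lambda\log k)m_i$. Using \eqref{eq:xi}, \eqref{eq:Z}, and \eqref{eq:j}, we obtain
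\begin{gather}
w(\Fr(y_i))\le16m_i,\qquad\En(y_i)\le O\big((D+\log k)\lambda\big)\,m_i,\label{eq:each}\\
\sum_{i\in I}w(\Fr(y_i))\le w(Z_{j+1})+16w(Z)\le20w(Z_j),\label{eq:sumfringe}\\
\sum_{i\in I}\En(y_i)\le O(4^j\lambda)\,w(V)+O(\lambda\log k)\,w(Z)\le O\big((D+\log k)\lambda\big)\,w(Z_j).\label{eq:sumenergy}
\end{gather}

\medskip\noindent\textbf{Step 3: Rounding.}
For $i\in I$, apply Lemma~\ref{lem:slab} to $y_i$ to get $P_i\subseteq Q_i\subseteq R_i$, and let $B_i=Q_i\setminus P_i$. Since $w(P_i)\ge m_i$, the bounds \eqref{eq:each} give $w(B_i)\le\eps w(P_i)$ and $\phi_G(P_i\parallel B_i)\le O((D+\log k)\lambda/\eps)$. The last part and its buffer are
$$P_*=V\setminus\bigcup_{i\in I}R_i,\qquad B_*=\bigcup_{i\in I}(R_i\setminus Q_i).$$
The $k$ parts and $k$ buffers are disjoint and cover $V$. Every $y_i$ vanishes on $Z_j$, so $Z_j\subseteq P_*$. By \eqref{eq:sumfringe}, $w(B_*)\le\eps w(P_*)$. By \eqref{eq:sumenergy},
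$$c\big(P_*,V\setminus(P_*\cup B_*)\big)\le\sum_{i\in I}c(Q_i,V\setminus R_i)\le O\Big(\frac{(D+\log k)\lambda}{\eps}\Big)\,w(P_*).$$

\medskip\noindent\textbf{Step 4: A small leftover.}
Suppose that $G$ is light and $w(Z)<\eps w(V)/3$. In this case the leftover vertices fit into the buffers. Add any unused index to $I$ to get a set $I'$ of size $k$. For $i\in I'$, apply Lemma~\ref{lem:slab} to $\min\{2x_i,1\}$, and again let $B_i=Q_i\setminus P_i$. By \eqref{eq:xi}, $w(B_i)\le\eps w(P_i)$ and $\phi_G(P_i\parallel B_i)\le O(\lambda\log k/\eps)$.

Since $P_i\supseteq\{x_i\ge1/2\}$, every vertex outside $\bigcup_iP_i$ lies in $Z$. Add the unassigned vertices to the buffers one at a time. At every moment,
$$\sum_{i\in I'}\big(\eps w(P_i)-w(B_i)\big)\ge\eps\big(w(V)-w(Z)\big)-w(Z)\ge\frac{\eps w(V)}3.$$
So some buffer has unused capacity at least $\eps w(V)/(3k)$, which is enough for the next vertex. Enlarging $B_i$ does not increase $\phi_G(P_i\parallel B_i)$. We end with an $\eps$-buffered $k$-partition of cost $O(\lambda\log k/\eps)$.
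\end{proof}

\section{Spectral Embedding}\label{sec:spectral}

Let $h_1,\dots,h_r$, $\lambda$, and $\rho$ be as in Theorem~\ref{thm:dichotomy}. Map each vertex $u$ to $\bar u=(h_1(u),\dots,h_r(u))\in\bbR^r$. Its Euclidean length is $|\bar u|=\rho(u)$. Write $\bar u=\rho(u)\psi(u)$, where $\psi(u)$ is a unit vector, chosen arbitrarily if $\rho(u)=0$. Define
$$\mu(S)=\|\rho\|_S^2,\qquad\Ball(u,R)=\{v:|\psi(u)-\psi(v)|\le R\}.$$
Then $\mu(V)=r$ and $\sum_{\{u,v\}\in E}c_{uv}|\bar u-\bar v|^2\le\lambda r$. The next two lemmas are versions of the spreading and localization lemmas of \cite{LOT14}.

\begin{lemma}\label{lem:spread}
For every $u$, we have $\mu(\Ball(u,2/5))\le6/5$.
\end{lemma}

\begin{proof}
Every $v$ in the ball has $\langle\psi(u),\psi(v)\rangle\ge0.92$. By orthonormality,
$$1=\sum_vw_v\langle\bar v,\psi(u)\rangle^2\ge0.92^2\,\mu(\Ball(u,2/5)).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:local}
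Let $\chi_a$ be random soft sets with disjoint supports. Suppose that
$$\E\sum_a(\chi_a(u)-\chi_a(v))^2\le\mathcal D\,|\psi(u)-\psi(v)|^2\qquad\text{for all }u,v.$$
Then $\E\sum_a\En(\rho\chi_a)\le2(\mathcal D+1)\lambda r$.
\end{lemma}

\begin{proof}
Consider an edge $(u,v)$ with $\rho(u)\le\rho(v)$. We have $\nabla(\rho\chi_a)=\rho(u)\nabla\chi_a+\chi_a(v)\nabla\rho$ and $\sum_a\chi_a(v)^2\le1$. Hence
$$\E\sum_a\big(\nabla(\rho\chi_a)\big)^2\le2\mathcal D\rho(u)\rho(v)|\nabla\psi|^2+2(\nabla\rho)^2\le2(\mathcal D+1)|\bar u-\bar v|^2.$$
The last step uses the identity $|\bar u-\bar v|^2=(\nabla\rho)^2+\rho(u)\rho(v)|\nabla\psi|^2$. Now sum over the edges.
\end{proof}

\section{The Dichotomy -- Proof}\label{sec:dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Call a vertex $u$ \emph{dense} if $\mu(\Ball(u,1/10))\ge\beta$, and \emph{sparse} otherwise. Choose a maximal set $H$ of dense vertices whose images under $\psi$ are at pairwise distances greater than $2/5$.

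\medskip\noindent\textbf{Case 1: $|H|\ge2r/3$.}
For $a\in H$, let $\chi_a(u)=\clip(2-10|\psi(u)-\psi(a)|)$ and $f_a=\rho\chi_a$. The supports lie in the disjoint balls $\Ball(a,1/5)$. Since $\chi_a=1$ on $\Ball(a,1/10)$, we have $\|f_a\|^2\ge\beta$. For any pair of vertices, at most two of the differences $\nabla\chi_a$ are nonzero. So Lemma~\ref{lem:local} applies with $\mathcal D=200$, and (a) holds.

\medskip\noindent\textbf{Case 2: $|H|<2r/3$.}
The balls $\Ball(a,2/5)$ with $a\in H$ cover the dense vertices. By Lemma~\ref{lem:spread}, the sparse vertices have measure at least $r-\frac65\cdot\frac{2r}3=r/5$.

Let $\tail$ be the standard Gaussian tail function, and set
$$t=\sqrt{800\log(200r/\beta)},\qquad\alpha=\tail(t),\qquad N=\lfloor1/\alpha\rfloor.$$
Then $t^2=O(\log(2r))$, $N=(2r)^{O(1)}$, and $1/2\le N\alpha\le1$. Sample independent standard Gaussian vectors $\gamma_1,\dots,\gamma_N\in\bbR^r$. Define
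$$\varphi_a(u)=t\big(\langle\gamma_a,\psi(u)\rangle-t\big)_+,\qquad X_a=\supp\varphi_a,\qquad\chi_a=\clip\Big(\varphi_a-\max_{b\ne a}\varphi_b\Big).$$
The soft sets $\chi_a$ have disjoint supports, and $\supp\chi_a\subseteq X_a$. \emph{Keep} the index $a$ if $\mu(X_a)\le2\beta$, and let $f_a=\rho\chi_a$ for the kept indices. Then $\|f_a\|^2\le2\beta$.

We first bound the energy. For any pair of vertices, at most two of the differences $\nabla\chi_a$ are nonzero. Each is at most $2\max_b|\nabla\varphi_b|$ in absolute value. By Lemma~\ref{lem:gauss}(3),
$$\E\sum_a(\nabla\chi_a)^2\le8\sum_b\E(\nabla\varphi_b)^2\le8Nt^2\alpha|\nabla\psi|^2\le8t^2|\nabla\psi|^2.$$
Lemma~\ref{lem:local} now gives $\E\sum_a\En(f_a)\le18t^2\lambda r$.

Next we bound the mass. Fix a sparse vertex $u$. We have $\chi_a(u)=1$ whenever $\langle\gamma_a,\psi(u)\rangle\ge t+1/t$ and $u\notin X_b$ for all $b\ne a$. These events are disjoint for different $a$. By Lemma~\ref{lem:gauss}(1),
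$$\Pr\{\chi_a(u)=1\text{ for some }a\}\ge N\cdot\frac\alpha{18}\,(1-\alpha)^{N-1}\ge\frac1{36e}>\frac1{100}.$$
If $a$ is not kept, then $\mu(X_a\setminus\Ball(u,1/10))>\beta$, because $u$ is sparse. By Markov's inequality and Lemma~\ref{lem:gauss}(2),
$$\Pr\{u\in X_a\text{ and $a$ is not kept}\}\le\frac1\beta\sum_{v\notin\Ball(u,1/10)}\mu(\{v\})\Pr\{u,v\in X_a\}\le\frac r\beta\,e^{-t^2/800}\alpha=\frac\alpha{200}.$$
By a union bound over $a$, with probability at least $1/200$ some kept index has $\chi_a(u)=1$. Summing over the sparse vertices gives $\E\sum_a\|f_a\|^2\ge r/1000$.

The sum $\sum_a\|f_a\|^2$ never exceeds $r$, so it is at least $r/2000$ with probability at least $1/2000$. The total energy exceeds $4000\cdot18t^2\lambda r$ with probability at most $1/4000$. Thus, for a suitable $C_0$, (b) holds with probability at least $1/4000$. We can check (b), so we repeat the experiment until it holds.
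\end{proof}

\appendix

\section{Lower Bounds on Buffered Expansion}\label{app:lower}

In this appendix, $\eps\le1/20$ and $L=\lfloor1/(20\eps)\rfloor$. Thus $1/40\le\eps L\le1/20$. We give one example for each of the two summands in our bounds.

The first is a discretized Gaussian noise graph. That the factor $\eps^{-1}\log k$ should be necessary was pointed out in \cite[Section 1.4]{MMSV23}. We verify it for all $k$ and $\eps$ in our range, using the rotation argument of Kindler and O'Donnell \cite{KO12}.

\begin{proposition}\label{prop:gaussian}
There is a connected light graph with equal vertex weights for which $h_G^{k,\eps}\ge\Omega(\eps^{-1}\log k)\,\lambda_\ell$.
\end{proposition}

\begin{proof}
Let $\theta_0=1/\sqrt{\log k}<\pi/2$ and $\theta=\theta_0/L$. Let $Y,Y'$ be independent standard Gaussian vectors in $\bbR^\ell$, and put $Y_j=\cos(j\theta)Y+\sin(j\theta)Y'$. All pairs $(Y_j,Y_{j+1})$ have the same distribution. Divide $\bbR$ into $2^q$ intervals of equal Gaussian measure. The vertices of $G$ are the resulting product cells in $\bbR^\ell$, weighted by their measure. For $u\ne v$, let $c_{uv}=\Pr\{Y_0\in u,\,Y_1\in v\}$. The graph is connected, it satisfies $\sum_vc_{uv}\le w_u$, and it is light for large $q$.

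For a function $f$ that is constant on cells, $\En(f)=\frac12\E(f(Y_0)-f(Y_1))^2$. Average each of the $\ell$ coordinate functions over the cells. The resulting functions have mean zero and depend on different coordinates, so they are orthogonal for both $\En$ and $\|\cdot\|$. As $q\to\infty$, they converge in $L^2$ to the coordinate functions, and their Rayleigh quotients tend to $1-\cos\theta\le\theta^2/2$. So for large $q$,
$$\lambda_\ell\le\theta^2\le1600\,\eps^2/\log k.$$

Every buffered $k$-partition has a part $P$ with $w(P)\le1/k$. Gaussian hypercontractivity \cite[Chapter 11]{OD14} implies the following: two standard Gaussian vectors with correlation $\varrho\in[0,1]$ both lie in a given set of measure $m$ with probability at most $m^{2/(1+\varrho)}$. Taking $\varrho=\cos\theta_0$, we get
$$\Pr\{Y_L\in P\mid Y_0\in P\}\le w(P)^{\tan^2(\theta_0/2)}\le k^{-\theta_0^2/4}=e^{-1/4}<\tfrac45.$$
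Therefore
$$\frac{w(P)}5\le\Pr\{Y_0\in P,\,Y_L\notin P\}\le\sum_{j=0}^{L-1}\Pr\{Y_j\in P,\,Y_{j+1}\notin P\}=L\cdot c(P,V\setminus P).$$
So $\phi_G(P)\ge4\eps$. The buffer $B$ of $P$ has $c(P,B)\le w(B)\le\eps w(P)$. Hence $h_G^{k,\eps}\ge3\eps$, which proves the claim.
\end{proof}

The second example is a star whose edges are replaced by paths too long to fit in a buffer. Let $s=\ell-k+1$.

\begin{proposition}\label{prop:spider}
Let $D$ be an integer with $120\le D\le\ell/s$. There is a connected graph with $h_G^{k,\eps}\ge\frac{D}{800\eps}\lambda_\ell$. If $D\le1/\eps$, the graph can be taken to be light, with equal vertex weights.
\end{proposition}

\begin{proof}
The graph has a \emph{hub} of weight $3\ell L$, together with $\ell$ \emph{blocks} and $\ell$ \emph{legs}. A block is a clique on $DL$ vertices of unit weight. A leg is a path from the hub to its own block. It has $L$ interior vertices of unit weight and $L+1$ edges of unit cost. If $D\le1/\eps$, the hub is a clique on $3\ell L$ vertices of unit weight, and the legs start at distinct vertices. Otherwise, the hub is a single vertex. Every clique edge has cost $w(V)=\ell L(D+4)$. In the first case the graph is light, because $\eps w(V)\ge\ell D/40\ge3k$.

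For each block, take the function that equals $1$ on the block, decreases linearly to $0$ along its leg, and vanishes elsewhere. It has energy $1/(L+1)$ and squared norm at least $DL$. No edge meets the supports of two of these functions. Hence $\lambda_\ell\le1/(DL^2)$, and it suffices to prove that $h_G^{k,\eps}\ge1/(20L)$.

Suppose that some $\eps$-buffered $k$-partition has cost less than $1/(20L)$. If $P_i$ meets a block or the hub, then that block or hub lies in $P_i\cup B_i$, since otherwise the cost would be at least $1$. If $D\le1/\eps$, the buffers have total weight at most $\eps w(V)<3\ell L$, so some part meets the hub. Thus, in both cases, we may assume that the hub lies in $P_1\cup B_1$.

We claim that each $P_i$ with $i\ge2$ meets a block. If not, $P_i$ consists of interior vertices of legs, and it meets at least $|P_i|/L$ legs. At most $\eps|P_i|\le|P_i|/(2L)$ of these legs meet $B_i$. Each of the others leads to the hub, and so contains an edge from $P_i$ to $V\setminus(P_i\cup B_i)$. Then $\phi_G(P_i\parallel B_i)\ge1/(2L)$, a contradiction.

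So at least $k-1=\ell-s\ge\ell/2$ blocks are disjoint from $P_1\cup B_1$. It follows that
$$w(P_1)\le4\ell L+sDL\le5\ell L,\qquad w(B_1)\le5\eps\ell L\le\ell/4.$$
If the hub is a single vertex, it is too heavy to lie in $B_1$. Hence each vertex of $B_1$ is on at most one leg, and at least $\ell/4$ of the legs of these blocks avoid $B_1$. Each such leg starts in $P_1$ and ends outside $P_1\cup B_1$. Therefore $\phi_G(P_1\parallel B_1)\ge(\ell/4)/(5\ell L)=1/(20L)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $M$ be the minimum that appears in \eqref{eq:main1} or in \eqref{eq:main2}. If $M\le\max\{240,\log k\}$, use Proposition~\ref{prop:gaussian}. Otherwise, use Proposition~\ref{prop:spider} with $D=\lfloor M/2\rfloor$. This is allowed because $s=\lfloor\delta k\rfloor+1\le2\max\{1,\delta k\}$, so that $\ell/s\ge\frac12\min\{k,1/\delta\}\ge D$. In the case of \eqref{eq:main2}, we also have $D\le1/\eps$.
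\end{proof}

\section{Gaussian Distribution}\label{app:gauss}

\begin{lemma}\label{lem:gauss}
Let $t\ge1$. Let $\xi,\xi'$ be jointly Gaussian standard normal variables with $\E(\xi-\xi')^2=R^2$. Then
\begin{enumerate}
\item $\tail(t+1/t)\ge\tail(t)/18$;
\item $\Pr\{\xi>t,\ \xi'>t\}\le e^{-t^2R^2/8}\,\tail(t)$;
\item $\E\big((\xi-t)_+-(\xi'-t)_+\big)^2\le R^2\,\tail(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $s\ge1$, the standard tail estimates give $\frac1{2s}\le\sqrt{2\pi}\,e^{s^2/2}\tail(s)\le\frac1s$. The point $s=t+1/t$ satisfies $s\le2t$ and $s^2\le t^2+3$. So $\tail(s)/\tail(t)\ge e^{-3/2}/4>1/18$.

2. The variable $(\xi+\xi')/2$ has variance $\sigma^2=1-R^2/4$. If $\sigma=0$, the probability is zero. Otherwise, it is at most $\tail(t/\sigma)$. The function $e^{s^2/2}\tail(s)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-sz-z^2/2}\,dz$ is decreasing. Hence $\tail(t/\sigma)\le e^{-t^2(\sigma^{-2}-1)/2}\,\tail(t)$. Finally, $\sigma^{-2}-1\ge R^2/4$.

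3. Let $a_j$ be the coefficients of $F(z)=(z-t)_+$ in the orthonormal Hermite basis. Then $\sum_jja_j^2=\E F'(\xi)^2=\tail(t)$. The correlation $\varrho=1-R^2/2$ lies in $[-1,1]$, so $1-\varrho^j\le j(1-\varrho)$. Therefore
$$\E\big(F(\xi)-F(\xi')\big)^2=2\sum_j(1-\varrho^j)a_j^2\le2(1-\varrho)\sum_jja_j^2=R^2\,\tail(t).\qedhere$$
\end{proof}

\end{document}
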